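\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{them}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Locally convex curves in nonlocal curvature flows]{A Short Proof of Blow-up and Convergence for Locally Convex Closed Curves in the Area-Preserving and Length-Preserving Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sesum, Tsai and Wang found conditions under which a locally convex closed plane curve, moving by the area-preserving or the length-preserving $\kappa^\alpha$-flow, becomes singular or converges to an $m$-fold circle. We derive both of their theorems, for all $\alpha>0$ at once, from two monotone quantities and the Cauchy--Schwarz inequality. The proof also gives exponential convergence. For the area-preserving flow it shows that zero area forces blow-up in finite time, and it replaces their two classes of symmetric curves by one sharp condition.
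\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Under the curve shortening flow an embedded closed curve contracts to a round point \cite{GH,Gr}, while an immersed one may shrink homothetically or lose a loop \cite{AL,Ang}. A nonlocal term in the speed can stop the contraction. We consider the flows
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\big(\kappa^\alpha-\lambda(t)\big)\mathbf n,\qquad X(\cdot,0)=X_0,\qquad \alpha>0,
\end{equation}
where $\kappa$ is the curvature and $\mathbf n$ is the inward unit normal. The curve $X_0$ is smooth, closed and locally convex ($\kappa>0$), with total curvature $2m\pi$. Writing $L$ for the length, we take
\[
\lambda=\frac1L\int_X\kappa^\alpha\,ds\quad\text{(AP)}\qquad\text{or}\qquad
\lambda=\frac1{2m\pi}\int_X\kappa^{\alpha+1}\,ds\quad\text{(LP)}.
\]
The AP flow fixes the algebraic area $A$, and the LP flow fixes $L$.

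For $m=1$, convergence to a circle is due to Gage \cite{Ga} and Ma--Zhu \cite{MZ} when $\alpha=1$, and to Tsai--Wang \cite{TW} for every $\alpha$. For $m\ge2$ singularities can form. When $\alpha=1$, blow-up criteria and convergence results for symmetric curves appear in \cite{EI,WK,WW,WLC}. Later, Nagasawa--Nakamura \cite{NN} estimated the blow-up time, and Miura \cite{Mi} proved that the AP flow blows up in finite time when the area is zero. These last two papers need no convexity, but they also assume $\alpha=1$.

The results for general $\alpha$ are those of Sesum, Tsai and Wang \cite{STW}. They obtain blow-up by first showing that a global solution which does not shrink to a point converges. This takes a pointwise gradient estimate, a concentration lemma, the Gagliardo--Nirenberg inequality and a Lyapunov argument from \cite{TW}. Their curvature bounds for symmetric curves use a support function estimate of Andrews, Sturm's theorem on zeros and Tso's method, with separate arguments for $\alpha>1$ and $\alpha\le1$ in the LP case. Recent anisotropic blow-up criteria of Ye--Wang \cite{YW}, for $\alpha\le 1$, also go through the convergence of global solutions.

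Here we prove the theorems of \cite{STW} without any of these tools. Apart from standard parabolic existence and regularity, we use only that two quantities are nonincreasing along both flows:
\[
L^2-4m\pi A\qquad\text{and}\qquad L^{2\alpha+2}\int\big(w_\theta^2-w^2\big)\,d\theta ,
\]
where $w=\kappa^\alpha-\lambda$ and $\theta$ is the normal angle. The first gives the blow-up criteria involving $L$ and $A$ directly. For symmetric curves the second controls the oscillation of $\kappa^\alpha$ and decays exponentially, which gives global existence and convergence in one step.

Several ideas come from earlier work. Bounding the modulus of the first quantity by its dissipation through Fourier series is the method of \cite{NN} for $\alpha=1$; see also \cite{Mi}. For the LP flow the second quantity is a multiple of the energy of \cite{STW}, where its monotonicity is proved and combined with Wirtinger's inequality. Such energies go back to \cite{GH}, and applying Cauchy--Schwarz to their dissipation is familiar from entropy estimates for contracting flows \cite{Ch,An}. We have not found the monotonicity for the AP flow in the literature. It is what allows one argument to serve both flows.

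\subsection{Main Theorems}

We parametrize curves by $\theta\in I=\mathbb R/2m\pi\mathbb Z$ and write $h=\langle X,-\mathbf n\rangle$ for the support function. A curve with $n$-fold rotational symmetry consists of $n$ congruent arcs, so its curvature has period $2m\pi/n$ in $\theta$. This periodicity is all we use of the symmetry. Two classes of such curves, with $m$ and $n$ coprime, are considered in \cite{STW}.

The \emph{highly symmetric curves} $\mathcal H_{m,n}$ are those with $n>2m$. The \emph{Abresch--Langer type curves} $\mathcal A_{m,n}$ are those with $n<2m$ that satisfy
\begin{itemize}
\item[($\mathcal P$)] $h$ and $\kappa$ are even about $\theta=0$ and about $\theta=m\pi/n$, they decrease strictly on $(0,m\pi/n)$, and $h(m\pi/n)>0$.
\end{itemize}

Let $L_0$ and $A_0$ be the length and algebraic area of $X_0$, and let $T$ be the maximal existence time. We say that the flow \emph{blows up} if $T<\infty$ and $\limsup_{t\to T}\max\kappa=\infty$. We say that it \emph{converges} if $T=\infty$ and $X(\cdot,t)$ tends to a fixed $m$-fold circle, exponentially fast in every $C^k(I)$.

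\begin{them}\label{thmAP}
Let $\alpha>0$, and let $X_0$ be smooth, closed and locally convex. The AP flow from $X_0$ has the following properties.
\begin{enumerate}
\item It blows up if $A_0\le0$ or $L_0^2<4m\pi A_0$. In the first case $T\le C(m,\alpha)L_0^{\alpha+1}$.
\item It converges if $A_0>0$ and $X_0$ has $n$-fold rotational symmetry with $n\ge m$.
\item It converges if $X_0\in\mathcal H_{m,n}$ or $X_0\in\mathcal A_{m,n}$.
\end{enumerate}
\end{them}

\begin{rem}
Parts (1) and (3) contain all four parts of \cite[Theorem 1]{STW}. For $A_0=0$, that theorem leaves open the possibility that the curve shrinks to a point in infinite time, which (1) rules out. By (1) and (2), when $n\ge m$ the solution is global if and only if $A_0>0$.
\end{rem}

With a bar denoting the mean over $I$, the energy of \cite{STW} is
\[
E=\int_I\big((\kappa^\alpha)_\theta\big)^2\,d\theta-\int_I\big(\kappa^\alpha-\overline{\kappa^\alpha}\big)^2\,d\theta .
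\]

\begin{them}\label{thmLP}
Let $\alpha>0$, and let $X_0$ be smooth, closed and locally convex. The LP flow from $X_0$ has the following properties.
\begin{enumerate}
\item It blows up if $L_0^2<4m\pi A_0$, or if $E(0)\le0$ and the curvature of $X_0$ is not constant.
\item It converges if $X_0$ has $n$-fold rotational symmetry with $n\ge m$.
\end{enumerate}
\end{them}

\begin{rem}
This is \cite[Theorem 2]{STW}, with a rate of convergence. The embedded case $m=n=1$ of both theorems is covered by the same proof. We neither use nor reprove the intermediate result of \cite{STW} on the convergence of global solutions without symmetry.
\end{rem}

Section 2 sets up the equations, and Section 3 contains the lemmas common to both flows. Theorem \ref{thmAP} is deduced in Section 4 and Theorem \ref{thmLP} in Section 5.

\section{Reformulation of the problems}

From now on, integrals without limits are taken over $I$ with respect to $d\theta$. Unless stated otherwise, $c$ and $C$ are positive constants that do not depend on time. Our notation is as follows.

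\medskip
\begin{tabular}{ll}
$\rho=1/\kappa=h_{\theta\theta}+h$ & the radius of curvature\\[2pt]
$L=\int\rho=\int h$, \ $A=\frac12\int h\rho$ & the length and the algebraic area\\[2pt]
$r=L/(2m\pi)$ & the common mean of $\rho$ and $h$\\[2pt]
$v=\rho^{-\alpha}$, \ $w=v-\lambda$ & the local and the full speed\\[2pt]
$\omega=\max_I v-\min_I v$ & the oscillation of $v$\\[2pt]
$\Delta=L^2-4m\pi A$ & the isoperimetric deficit
\end{tabular}
\medskip

The curve is recovered as $X=h(\cos\theta,\sin\theta)+h_\theta(-\sin\theta,\cos\theta)$. Up to a tangential reparametrization (see \cite{Ga}), the flow \eqref{flow} is $h_t=-w$. Hence
\begin{equation}\label{evol}
\rho_t=-(w_{\theta\theta}+w),\qquad
v_t=-\alpha v\,\frac{\rho_t}{\rho}=\alpha v^{1+1/\alpha}(v_{\theta\theta}+v-\lambda),
\end{equation}
and $L'=-\int w$, $A'=-\int w\rho$. The number $\lambda$ is determined by $\int w\rho=0$ in the AP flow and by $\int w=0$ in the LP flow. Both $\lambda$ and $r^{-\alpha}$ lie between $\min v$ and $\max v$, so
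\begin{equation}\label{osc}
|w|\le\omega,\qquad |v-r^{-\alpha}|\le\omega .
\end{equation}

Next, put
\[
D=\int(v-r^{-\alpha})(r-\rho).
\]
The integrand is nonnegative, and $D=0$ only when $\rho$ is constant. Since $\int(r-\rho)=0$, we may replace $r^{-\alpha}$ here by any constant. With the constant $\lambda$ we get, for both flows,
\begin{equation}\label{deficit}
\Delta'=-2L\int w+4m\pi\int w\rho=-4m\pi D .
\end{equation}
In the AP flow the same choice gives $D=r\int w$, that is,
\begin{equation}\label{APmean}
D=-rL'=L(\bar v-\lambda).
\end{equation}
Thus $L$ is nonincreasing in both flows.

Finally, let
\[
B(f,g)=\int(f_\theta g_\theta-fg)=-\int f(g_{\theta\theta}+g).
\]
Then $E=B(v-\bar v,v-\bar v)$. We define
\begin{equation}\label{defF}
F=B(w,w)=E-2m\pi(\bar v-\lambda)^2,
\end{equation}
so that $F=E$ in the LP flow.

\section{Basic lemmas}

The first lemma is standard parabolic theory. Because of it, blow-up follows once we know that $T<\infty$.

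\begin{lem}\label{standard}
Each flow has a unique smooth, locally convex solution on a maximal interval $[0,T)$. If $v$ is bounded above, then $T=\infty$. If in addition $\inf v>0$, then all derivatives of $v$ are bounded on $I\times[0,\infty)$.
\end{lem}

\begin{proof}
The last expression in \eqref{evol} is a smooth map from the positive functions in $C^2(I)$ to $C^0(I)$. Its linearization is $\alpha v^{1+1/\alpha}\partial_\theta^2$ plus an operator bounded on $C^0(I)$, so the equation has a unique short-time solution \cite[Chapter 8]{Lu}. The function $h=h(\cdot,0)-\int_0^tw\,d\tau$ satisfies $h_{\theta\theta}+h=v^{-1/\alpha}$, and so it defines the closed curves.

Suppose $c\le v\le C$. Then $v_t=av_{\theta\theta}+f$, where $a$ lies between positive constants and $f$ is bounded. The Krylov--Safonov estimate bounds a parabolic H\"older norm of $v$, hence of $\lambda$, $a$ and $f$. Repeated Schauder estimates then bound all derivatives (see \cite[Chapters IV and VII]{Li} for both estimates). In particular the solution extends past any finite time.

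If we know only that $v\le C$, then $\rho_t\le\lambda\le C$ at each spatial maximum of $\rho$. So $\rho\le\max\rho(\cdot,0)+Ct$, and the previous paragraph excludes $T<\infty$.
\end{proof}

The next two inequalities concern a single curve.

\begin{lem}\label{static}
Every locally convex closed curve satisfies the following.
\begin{enumerate}
\item[(a)] $|\Delta|\le CL^2$ and $|\Delta|\le CL^{\alpha+1}D$, where $C=C(m,\alpha)$.
\item[(b)] $\omega^2/(4m\pi)\le E+C(D+D^2)$, where $C$ depends only on $m$, $\alpha$ and a positive lower bound for $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\rho_k=\int\rho\,e^{-ik\theta/m}$, and define $h_k$ in the same way. Then $\rho_k=(1-k^2/m^2)h_k$ and $\rho_0=h_0=L$. Parseval's identity for $2A=\int h\rho$ gives
\begin{equation}\label{fourier}
\Delta=\sum_{k\ne0,\pm m}\frac{|\rho_k|^2}{k^2/m^2-1}.
\end{equation}
Hence $|\Delta|\le C\sup_{k\ne0}|\rho_k|^2$, and the first bound follows from $|\rho_k|\le L$. For $k\neq0$ we also have $|\rho_k|\le\int|\rho-r|=2\int(r-\rho)_+$. By convexity of $x^{-\alpha}$ we have $v-r^{-\alpha}\ge\alpha r^{-\alpha-1}(r-\rho)$. Therefore
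\[
|\Delta|\le C\int(r-\rho)_+^2\le Cr^{\alpha+1}D .
\]

(b) For $0<x\le y$, Bernoulli's inequality gives
\[
x^{-\alpha}-y^{-\alpha}\le x^{-\alpha}\big(1-(x/y)^{1+\alpha}\big)\le(1+\alpha)\,x^{-\alpha}\,\frac{y-x}{y}.
\]
Take $\{x,y\}=\{\rho,r\}$. Then $y\ge r$, and $x^{-\alpha}\le r^{-\alpha}+\omega$ by \eqref{osc}. Multiplying by $|v-r^{-\alpha}|$ and integrating, we get
\[
\int(v-\bar v)^2\le\int(v-r^{-\alpha})^2\le\frac{1+\alpha}{r}\,(r^{-\alpha}+\omega)D .
\]
Since $\omega\le\int|v_\theta|$, it follows that
\[
\frac{\omega^2}{2m\pi}\le\int v_\theta^2=E+\int(v-\bar v)^2\le E+C(1+\omega)D .
\]
Young's inequality absorbs the term $C\omega D$.
\end{proof}

Part (a) already restricts global solutions.

\begin{lem}\label{global}
In either flow, if $T=\infty$, then $\Delta\ge0$ at all times and $\int_0^\infty D\,dt<\infty$.
\end{lem}

\begin{proof}
By \eqref{deficit} and Lemma \ref{static}(a),
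\begin{equation}\label{ode}
\Delta'\le-c\,L^{-\alpha-1}|\Delta|,\qquad c=c(m,\alpha).
\end{equation}
Since $L\le L_0$, a negative value of $\Delta$ would make $|\Delta|$ grow exponentially from then on. This contradicts $|\Delta|\le CL_0^2$. So $\Delta\ge0$, and \eqref{deficit} gives $4m\pi\int_0^\infty D\,dt\le\Delta(0)$.
\end{proof}

We now come to the second monotone quantity.

\begin{lem}\label{mono}
Let $\sigma=\rho_t/\rho-L'/L$. In either flow,
\begin{equation}\label{key}
\big(L^{2\alpha+2}F\big)'=-2\alpha L^{2\alpha+2}\int v\rho\sigma^2 .
\end{equation}
Moreover, $F=\int(v-\mu)\rho\sigma$ for every constant $\mu$.
\end{lem}

\begin{proof}
Put $\beta=L'/L$, so that $\rho_t=\rho(\sigma+\beta)$ and $\int\rho\sigma=0$. By \eqref{evol} and \eqref{defF},
\[
F=\int w\rho_t,\qquad \tfrac12F'=B(w_t,w)=\int w_t\rho_t .
\]
We claim that
\[
\beta\int w\rho=0,\qquad \beta\int w_t\rho=-\beta F .
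\]
In the LP flow this holds because $\beta=0$. In the AP flow it follows from $\int w\rho=0$ and the time derivative of this identity.

The first relation gives $F=\int w\rho\sigma$. This is the last assertion of the lemma, because $\int\rho\sigma=0$. The second relation, with $w_t=-\alpha v(\sigma+\beta)-\lambda'$, gives
\[
\tfrac12F'=\int w_t\rho\sigma-\beta F=-\alpha\int v\rho\sigma(\sigma+\beta)-\beta F
=-\alpha\int v\rho\sigma^2-(\alpha+1)\beta F .
\]
This is \eqref{key}.
\end{proof}

Symmetry enters only through the next lemma.

\begin{lem}\label{symm}
If the curvature of $X_0$ has period $2m\pi/n$ with $n\ge m$, then in either flow
\[
\Delta\ge0,\qquad E\ge0,\qquad 2m\pi D^2\le\Delta E\qquad\text{on }[0,T).
\]
\end{lem}

\begin{proof}
By uniqueness, $v$ and $\rho$ keep the period $2m\pi/n$. Let $V$ be the space of smooth real functions on $I$ that are orthogonal to $e^{ik\theta/m}$ for all $|k|<m$. The form $B$ is nonnegative on $V$, by Parseval's identity. Since $n\ge m$, the functions $v-\bar v$ and $\rho-r$ belong to $V$. So does $h-r$, because $\rho_k=(1-k^2/m^2)h_k$. Now $B(v-\bar v,v-\bar v)=E$, and
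\[
B(h-r,h-r)=\int(h-r)(r-\rho)=\frac{\Delta}{2m\pi},\qquad
B(v-\bar v,h-r)=\int(v-\bar v)(r-\rho)=D .
\]
The Cauchy--Schwarz inequality for $B$ finishes the proof.
\end{proof}

The inequality $\Delta\ge0$ for such curves is known; see \cite{WLC}. The last lemma of this section yields all of our convergence statements.

\begin{lem}\label{conv}
Suppose that the curvature of $X_0$ has period $2m\pi/n$ with $n\ge m$, and that $L\ge c$ and $F\ge cE$ on $[0,T)$ for some $c>0$. Then the flow converges.
\end{lem}

\begin{proof}
We have $c\le L\le L_0$. By Lemmas \ref{mono} and \ref{symm}, $0\le cE\le F\le C$. Lemmas \ref{symm} and \ref{static}(a) give $D^2\le CDE$, so $D\le CE$. Lemma \ref{static}(b) then yields
\begin{equation}\label{coercive}
\omega^2\le C(E+E^2)\le CF .
\end{equation}

At each time let $\mu=\min v$ and $M=\max v\ge r^{-\alpha}$. Then
\[
\frac{(v-\mu)^2}{v}=(v-\mu)\Big(1-\frac\mu v\Big)\le\frac{(M-\mu)^2}{M}\le r^\alpha\omega^2 .
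\]
By the last assertion of Lemma \ref{mono}, Cauchy--Schwarz and \eqref{coercive},
\[
F^2\le\int\frac{(v-\mu)^2}{v}\,\rho\cdot\int v\rho\sigma^2\le Lr^\alpha\omega^2\int v\rho\sigma^2\le CF\int v\rho\sigma^2 .
\]
Thus $\int v\rho\sigma^2\ge cF$, and \eqref{key} gives $(L^{2\alpha+2}F)'\le-cL^{2\alpha+2}F$. With \eqref{coercive} we conclude that
\[
\omega\le Ce^{-ct}\qquad\text{on }[0,T).
\]

By \eqref{osc}, $v$ is bounded, so $T=\infty$ by Lemma \ref{standard}. As $r$ is monotone and has a limit $r_\infty>0$, \eqref{osc} also shows that $v\to r_\infty^{-\alpha}$ uniformly. Hence $\inf v>0$, and all derivatives of $v$ are bounded. Since $|w|\le\omega$, the interpolation inequality $\|w\|_{C^k}^2\le C_k\|w\|_{C^0}\|w\|_{C^{2k}}$ shows that $h_t=-w$ decays exponentially in every $C^k(I)$. So $h$ converges exponentially in every $C^k(I)$ to a solution of $h_{\theta\theta}+h=r_\infty$. This limit is the support function of an $m$-fold circle of radius $r_\infty$.
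\end{proof}

\section{The area-preserving flow}

\subsection{Convergence of the AP flow}

\begin{lem}\label{APconv}
If $A_0>0$ and the curvature of $X_0$ has period $2m\pi/n$ with $n\ge m$, then the AP flow converges.
\end{lem}

\begin{proof}
Lemma \ref{symm} gives $L^2\ge4m\pi A_0>0$. Together with \eqref{APmean} and \eqref{defF}, it also gives
\[
F=E-\frac{2m\pi D^2}{L^2}\ge\Big(1-\frac{\Delta}{L^2}\Big)E=\frac{4m\pi A_0}{L^2}\,E\ge\frac{4m\pi A_0}{L_0^2}\,E .
\]
So Lemma \ref{conv} applies.
\end{proof}

\subsection{Highly symmetric curves}

The following fact also follows from the positivity of the support function, due to Epstein and Gage \cite{EG}.

\begin{lem}\label{H}
Every curve in $\mathcal H_{m,n}$ has $A>0$.
\end{lem}

\begin{proof}
Only indices $k=jn$ contribute to \eqref{fourier}. Since $|\rho_k|\le L$ and $n>2m$,
\[
L^2-4m\pi A<2L^2\sum_{j=1}^\infty\frac1{4j^2-1}=L^2 .\qedhere
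\]
\end{proof}

\subsection{Abresch--Langer type curves}

\begin{lem}\label{AL}
Every curve in $\mathcal A_{m,n}$ has $A>0$ and $n>m$.
\end{lem}

\begin{proof}
Property ($\mathcal P$) makes $h$ positive everywhere, so $A=\frac12\int h\rho>0$.

Put $\ell=m\pi/n$ and $\varphi=\cos(n\theta/m)$. Both $h_\theta$ and $\varphi_\theta$ vanish at $0$ and at $\ell$. Integration by parts therefore gives
\[
\int_0^\ell\rho\varphi\,d\theta=\Big(1-\frac{n^2}{m^2}\Big)\int_0^\ell h\varphi\,d\theta .
\]
If $f$ decreases strictly on $(0,\ell)$, then $\int_0^\ell f\varphi\,d\theta=\int_0^\ell\big(f-f(\ell/2)\big)\varphi\,d\theta>0$. By ($\mathcal P$) this applies to $f=h$ and to $f=-\rho$. Hence $1-n^2/m^2<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmAP}}

If $L_0^2<4m\pi A_0$, then $\Delta(0)<0$, and $T<\infty$ by Lemma \ref{global}. If $A_0\le0$, then $\Delta\ge L^2$ and $\Delta'=2LL'$. So \eqref{ode} gives $(L^{\alpha+1})'\le-c(m,\alpha)$, and therefore $T\le C(m,\alpha)L_0^{\alpha+1}$. This proves (1).

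Part (2) is Lemma \ref{APconv}. Part (3) follows from (2) by Lemmas \ref{H} and \ref{AL}. \qed

\section{The length-preserving flow}

\subsection{The energy of a global LP flow}

\begin{lem}\label{LPenergy}
If the LP flow is global and $E(0)\le0$, then $X_0$ has constant curvature.
\end{lem}

\begin{proof}
By Lemma \ref{global} there are times $t_j\to\infty$ with $D(t_j)\to0$. Since $L=L_0$, Lemma \ref{static}(b) gives $\liminf_jE(t_j)\ge0$. But $E=F$ is nonincreasing by Lemma \ref{mono}, and $E(0)\le0$, so $E\equiv0$. Now \eqref{key} forces $\sigma\equiv0$, which means that $\rho_t\equiv0$. Thus $D$ does not depend on time. Hence $D(0)=\lim_jD(t_j)=0$, and $\rho(\cdot,0)$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thmLP}}

Under the first hypothesis of (1) we have $T<\infty$ by Lemma \ref{global}, and under the second by Lemma \ref{LPenergy}. Part (2) follows from Lemma \ref{conv}, because $L=L_0$ and $F=E$. \qed

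\end{document}
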